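\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\eps}{\varepsilon}

\title[High-girth subgraphs by counting colourings]{A Short Proof of the Erd\H{o}s--Hajnal High-Girth Subgraph Property for Polynomially Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_r(G)$ be the largest chromatic number of a subgraph of $G$ with girth at least $r$. Li proved that $h_r(G)$ tends to infinity with $\chi(G)$ provided that $e(G)$ is bounded by a fixed polynomial in $\chi(G)$. We give an elementary proof of about one page, with an explicit threshold: for all $r\ge4$, $k\ge2$ and $P,C\ge1$,
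\[
        \chi(G)\ge Ck^{24rP},
        \qquad
        e(G)\le C\chi(G)^P
        \quad\Longrightarrow\quad
        h_r(G)\ge k.
\]
This extends Li's quasi-polynomial range $e(G)\le\exp(C_0(\log\chi(G))^a)$ from $a<3/2$ to $a<2$.

The proof adds edges to a high-girth subgraph as long as each one destroys a prescribed share of the proper $k$-colourings. When no further edge can be added, a few random colourings of the subgraph yield an economical colouring of half of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s \cite{Erdos1959} showed that there are graphs whose girth and chromatic number are both as large as we please. Erd\H{o}s and Hajnal asked whether such a graph can be found inside every graph of sufficiently large chromatic number. In terms of
\[
        h_r(G)=\max\{\chi(H):H\subseteq G,\ \girth(H)\ge r\},
\]
the question is whether a bound on $h_r(G)$ implies a bound on $\chi(G)$.

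R\"odl \cite{Rodl1977} answered it affirmatively for $r=4$, and Steiner \cite{Steiner2026} did so for all $r$ when only short odd cycles are forbidden. For $r=5$, Pettie, Tardos and Walczak \cite{PTW2026} showed that any such bound would have to grow at least like a tower. Kohlmeyer and Kruer then found graphs with $h_5(G)\le6$ and arbitrarily large chromatic number, so the answer is negative for every $r\ge5$. Their construction is explained by Nguyen and Walczak \cite{NW2026}, who also lower $6$ to $3$.

\subsection{Main theorem}

Li \cite[Theorem~1.1]{Li2026} proved that the answer is positive for graphs with polynomially many edges in terms of their chromatic number. Our purpose is to give a short proof of that theorem. The explicit value of $M$ below comes with the new proof.

\begin{theorem}[Polynomially sparse graphs]\label{thm:main}
Let $r\ge4$ and $k\ge2$ be integers and let $P,C>0$. There is a number $M$, depending only on $r,k,P,C$, such that
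\[
        \chi(G)\ge M,\qquad e(G)\le C\chi(G)^P
        \quad\Longrightarrow\quad h_r(G)\ge k
\]
for every graph $G$. If $P,C\ge1$, one may take $M=Ck^{24rP}$.
\end{theorem}

The bounds in \cite{Li2026} are $\log M=O_{r,k}((P+\log C)^2)$ for $P,C\ge2$, and $M\le k^{O_{r,P,C}(1)}$. Theorem~\ref{thm:main} contains both. Since our $\log M$ is linear in $P$, we also obtain a wider density range.

\begin{corollary}[Quasi-polynomial density]\label{cor:quasi}
Let $r\ge4$ and $k\ge2$ be integers. If
\[
        \chi(G)\ge k^{24r},
        \qquad
        e(G)\le\exp\left(\frac{(\log\chi(G))^2}{24r\log k}\right),
\]
then $h_r(G)\ge k$. In particular, for fixed $a<2$ and $C_0>0$, we have $h_r(G)\ge k$ whenever $e(G)\le\exp(C_0(\log\chi(G))^a)$ and $\chi(G)$ is large enough.
\end{corollary}

The last assertion is proved in \cite{Li2026} for $a<3/2$, and the range $a<2$ is left open there. We do not consider the fractional and structural results of that paper.

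\subsection{Subpolynomial chromatic number}

Theorem~\ref{thm:main} follows from one inequality, which shows that an $n$-vertex graph with bounded $h_r$ has chromatic number $n^{o(1)}$.

\begin{theorem}[Subpolynomial bound]\label{thm:order}
Let $r\ge4$, $k\ge2$ and $t\ge1$ be integers. Every graph $G$ with $n\ge1$ vertices and $h_r(G)\le k$ satisfies
\[
        \chi(G)\le k^{2t+3r}\,n^{2r/t}.
\]
\end{theorem}

Section~\ref{sec:half} colours half of such a graph, and Section~\ref{sec:poly} iterates this and deduces the results above. No earlier theorem is used.

Li's proof of Theorem~\ref{thm:main} retains edges at random and then deletes the surviving short cycles. This first handles exponents $P$ slightly above $2$. An induction on the edge exponent, each step of which contains a second induction on the vertex exponent, then reaches every $P$. The proof below treats all exponents at once, and it needs no cycle counts, concentration inequalities or critical subgraphs.

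Our starting point is an existing device: a graph is grown edge by edge, under a cap on its degrees, so that its girth stays large while its number of proper colourings falls geometrically. This gives a proof of Erd\H{o}s's theorem which, as far as we know, goes back to R\"odl \cite{Rodl1990}; see Reiher's survey \cite[Section~3]{Reiher2024}. There the edges come from a complete graph, and one shows that the process can always continue. We run it inside an arbitrary graph $G$. The new observation is that, when the process stops, the remaining colourings can be combined into a colouring of half of $G$. Taking products of colourings and setting aside vertices of large degree are standard steps, and both also occur in \cite{Li2026}.

\subsection{Conventions and notation}

Graphs are finite and simple, subgraphs need not be induced, and acyclic graphs have infinite girth. We write $e(G)$ for the number of edges, $\Delta(G)$ for the maximum degree, and $\log$ for the natural logarithm. Vertices in different components are at infinite distance. A proper $k$-colouring is a map into $\{1,\dots,k\}$, not necessarily onto, that gives adjacent vertices different values.

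\section{Maximal subgraphs and random colourings}\label{sec:half}

The following lemma is the heart of the proof.

\begin{lemma}[Colouring half of the vertices]\label{lem:half}
Under the hypotheses of Theorem~\ref{thm:order}, there is a set $U\subseteq V(G)$ with
\[
        |U|\ge n/2,
        \qquad
        \chi(G[U])\le k^{t+3r}\,n^{2(r-1)/t}.
\]
\end{lemma}

\begin{proof}
Put
\[
        \eps=n^{-2/t},\qquad D=\left\lceil\frac{4\log k}{\eps}\right\rceil,
\]
so that $2\le D\le 4k/\eps\le k^3n^{2/t}$. For a spanning subgraph $H$ of $G$, let $N(H)$ be its number of proper $k$-colourings. Call $H$ \emph{admissible} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\girth(H)\ge r$,
\item $\Delta(H)\le D$, and
\item $N(H)\le k^n\exp(-\eps\,e(H))$.
\end{enumerate}
The edgeless spanning subgraph is admissible. Fix an admissible $H$ with as many edges as possible.

By (i) and the hypothesis $h_r(G)\le k$, we have $N(H)\ge1$. Hence (iii) gives
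\[
        e(H)\le \frac{n\log k}{\eps}\le \frac{nD}4,
\]
so at most $n/2$ vertices have degree $D$ in $H$. Let $U$ be the set of the other vertices. Call an edge of $G[U]$ \emph{near} if its ends are at distance at most $r-2$ in $H$, and \emph{far} otherwise.

\smallskip
\noindent\emph{Near edges.}
By (ii), a ball of radius $r-2$ in $H$ has at most $1+D+\dots+D^{r-2}\le D^{r-1}$ vertices. The graph of near edges therefore has maximum degree less than $D^{r-1}$, and so it has a proper colouring $\psi$ with at most $D^{r-1}$ colours.

\smallskip
\noindent\emph{Far edges.}
Let $uv$ be far. Then $uv\notin E(H)$. The graph $H+uv$ satisfies (i) because $u$ and $v$ are at distance at least $r-1$ in $H$, and it satisfies (ii) because $u,v\in U$. By the choice of $H$ it must violate (iii), so
\[
        N(H+uv)>k^n\exp\bigl(-\eps\,e(H)-\eps\bigr)\ge\exp(-\eps)N(H)\ge(1-\eps)N(H).
\]
Thus a uniformly random proper $k$-colouring $\varphi$ of $H$ satisfies
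\[
        \Prob\bigl(\varphi(u)=\varphi(v)\bigr)=1-\frac{N(H+uv)}{N(H)}<\eps.
\]
Take $t$ independent copies $\varphi_1,\dots,\varphi_t$ of $\varphi$. A given far edge is monochromatic in all of them with probability less than $\eps^t=n^{-2}$, and there are fewer than $n^2$ far edges. So for some choice of $\varphi_1,\dots,\varphi_t$, the ends of every far edge get different colours under at least one $\varphi_i$.

\smallskip
For this choice, $v\mapsto(\psi(v),\varphi_1(v),\dots,\varphi_t(v))$ is a proper colouring of $G[U]$. It uses at most $D^{r-1}k^t\le k^{t+3r}n^{2(r-1)/t}$ colours.
\end{proof}

\section{Passing to all polynomial edge exponents}\label{sec:poly}

It remains to iterate the lemma and to choose $t$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Every subgraph of $G$ has $h_r\le k$ and at most $n$ vertices. We may therefore apply Lemma~\ref{lem:half}, remove the set $U$, and repeat. Each round removes at least half of the remaining vertices, so nothing is left after at most $1+\log_2n$ rounds. Using new colours in each round, we get
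\[
        \chi(G)\le(1+\log_2n)\,k^{t+3r}\,n^{2(r-1)/t}.
\]
The theorem follows, since $1+\log_2n\le t+2\log n\le tn^{2/t}\le k^tn^{2/t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $P$ and $C$ only weakens the hypothesis on $e(G)$, so assume $P,C\ge1$. Suppose that $m=\chi(G)\ge Ck^{24rP}$ and $e(G)\le Cm^P$, but $h_r(G)<k$. Deleting isolated vertices does not change $m$, and leaves $n\le2Cm^P$ vertices. Apply Theorem~\ref{thm:order} with $t=\lceil4rP\rceil$. As $2r/t\le1/(2P)$, it gives
\[
        m\le k^{2t+3r}(2Cm^P)^{1/(2P)}\le k^{2t+3r}\sqrt{2Cm}.
\]
Since $4t+6r\le16rP+4+6r\le23rP$, we conclude that
\[
        m\le2Ck^{4t+6r}\le 2Ck^{23rP}<Ck^{24rP},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Put $m=\chi(G)$ and $P=\log m/(24r\log k)$. The hypotheses say that $P\ge1$ and $e(G)\le m^P$. Also $m=k^{24rP}$, so Theorem~\ref{thm:main} applies with $C=1$. The last assertion holds because $C_0(\log m)^a=o((\log m)^2)$ when $a<2$.
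\end{proof}

\begin{remark}[The order of counterexamples]
For $n\ge2$, taking $t=\lceil\sqrt{r\log n/\log k}\,\rceil$ in Theorem~\ref{thm:order} shows that every $n$-vertex graph with $h_r(G)\le k$ has
\[
        \chi(G)\le k^{3r+2}\exp\bigl(4\sqrt{r\log k\log n}\,\bigr).
\]
Hence, in any family of counterexamples to the Erd\H{o}s--Hajnal problem, the graphs of chromatic number $m$ have at least $\exp(\Omega((\log m)^2))$ vertices as $m\to\infty$.
\end{remark}

\begin{remark}[Dependence on $r$ and $k$]
Fix $P\ge2$ and $C\ge1$, and let $k\ge4$. Complete graphs satisfy the edge bound of Theorem~\ref{thm:main}. A graph with girth at least $r$ and chromatic number at least $k$ has a subgraph of minimum degree at least $k-1$. Counting the vertices of a ball in that subgraph shows that it has more than $(k-2)^{\lfloor(r-1)/2\rfloor}$ vertices. Every valid $M$ must therefore exceed this number, and the least integer threshold is $k^{\Theta(r)}$, with implied constants depending only on $P$ and $C$.
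\end{remark}

\begin{thebibliography}{9}

\bibitem{Erdos1959}
P. Erd\H{o}s,
\newblock Graph theory and probability,
\newblock Canad. J. Math. 11 (1959), 34--38.

\bibitem{Li2026}
E. Li,
\newblock The Erd\H{o}s--Hajnal high-girth subgraph conjecture holds in the polynomial chromatic-sparsity regime,
\newblock arXiv:2606.17901, 2026.

\bibitem{NW2026}
T. Nguyen and B. Walczak,
\newblock On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs,
\newblock arXiv:2609.40192, 2026.

\bibitem{PTW2026}
S. Pettie, G. Tardos and B. Walczak,
\newblock On a clique game and the Erd\H{o}s--Hajnal problem on high-chromatic high-girth subgraphs,
\newblock Proceedings of the 2026 Annual ACM-SIAM Symposium on Discrete Algorithms (SODA), 2026, 2903--2927.

\bibitem{Reiher2024}
C. Reiher,
\newblock Graphs of large girth,
\newblock arXiv:2403.13571, 2024.

\bibitem{Rodl1977}
V. R\"odl,
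\newblock On the chromatic number of subgraphs of a given graph,
\newblock Proc. Amer. Math. Soc. 64 (1977), 370--371.

\bibitem{Rodl1990}
V. R\"odl,
\newblock On Ramsey families of sets,
\newblock Graphs Combin. 6 (1990), 187--195.

\bibitem{Steiner2026}
R. Steiner,
\newblock Locally bipartite subgraphs via multicolor Ramsey numbers,
\newblock arXiv:2608.02522, 2026.

\end{thebibliography}
\end{document}
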